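\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{On regular orbits and the vertices of summands of Foulkes modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giannelli described the vertices and Green correspondents of the indecomposable summands of the permutation module of $S_{an}$ on the cosets of $S_a\wr S_n$, in characteristic $p$ with $a<p\leq n$. We give a short proof of his theorem. It consists in showing that, for a vertex $Q$ with support $Y$, a Sylow $p$-subgroup of $N_{S_Y}(Q)/Q$ acts regularly on the $Q$-invariant partitions of $Y$ into sets of size $a$.

We also observe that his bound on decomposition numbers needs only the two elementary lemmas that precede this proof.
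\end{abstract}

\section{Introduction}

Vertices and Green correspondents are among the first things one wants to know about the summands of a permutation module in prime characteristic. For the Young permutation modules of symmetric groups they are well understood; see Erdmann's account \cite{Erdmann}. Another natural family consists of the Foulkes modules $H^{(a^n)}$, afforded by the action of $S_{an}$ on the partitions of $\{1,\ldots,an\}$ into $n$ sets of size $a$. Giannelli and Wildon \cite[Theorem 1.2]{GW} treated $H^{(2^n)}$, and certain twists of it, in odd characteristic. Giannelli \cite{G} adapted their method to all $a<p$.

The aim of this note is to give a simpler proof of Giannelli's result \cite[Theorem~1.1]{G}. Throughout, $\F$ is an arbitrary field of prime characteristic $p$.

\begin{teo}[Giannelli]\label{T:vertices}
Suppose that $1\leq a<p\leq n$, and that $U$ is a non-projective indecomposable summand of the $\F S_{an}$-module $H^{(a^n)}$. Then, for some integer $s$ with $1\leq s\leq\lfloor n/p\rfloor$, the vertices of $U$ are the conjugates of a Sylow $p$-subgroup $Q$ of $S_a\wr S_{sp}$. As a module for
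\[
N_{S_{an}}(Q)/Q=\bigl(N_{S_{asp}}(Q)/Q\bigr)\times S_{a(n-sp)},
\]
the Green correspondent of $U$ is isomorphic to $V\boxtimes Z$. Here $V$ is the projective cover of the trivial module of the first factor, and $Z$ is a projective indecomposable summand of $H^{(a^{n-sp})}$.
\end{teo}

The proof in \cite[Section 3]{G} begins with the Brauer quotient of $H^{(a^n)}$ at a subgroup of order $p$. The fixed set partitions are sorted into types and counted, and a second Brauer quotient is used to show that one tensor factor is indecomposable. The Sylow subgroup of the normalizer of an explicitly constructed $p$-group is then determined, and larger vertices are excluded by a maximality argument. We know of no other proof: the later papers \cite{GW2} and \cite{HT} on the case $a=2$ rely on the vertices found in \cite{GW}.

Here we work with the unknown vertex $Q$ from the start. Let $Y$ be the set of points it moves, and let $\Delta$ be the set of $Q$-invariant partitions of $Y$ into sets of size $a$. For general reasons, a Sylow $p$-subgroup of $N_{S_Y}(Q)/Q$ has a regular orbit on $\Delta$. We show in Proposition~\ref{P:transitive} that this orbit is the whole of $\Delta$. This one fact identifies both $Q$ and $V=\F\Delta$. The argument uses no Brauer quotients, no Scott modules and no description of the Sylow subgroups of symmetric groups.

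Several ingredients come from earlier work. The passage to fixed points in Lemma~\ref{L:green} is an easy part of the theory of Scott \cite{Scott} and Brou\'e \cite{Broue}. The observation that a vertex is a point stabilizer in a Sylow subgroup, and the link with regular orbits, can be found in Collings \cite[Sections 1 and 2]{Collings}, who also studies vertices through their fixed points. Lemma~\ref{L:sets} and the factorization \eqref{E:factor} extend \cite[Lemmas 3.1 and 3.2]{G} from groups of order $p$ to all $p$-groups, and our group $B$ generalizes the group $C$ of \cite[Proposition 3.5]{G}. The new step is Proposition~\ref{P:transitive}, together with the deduction of the theorem from it.

The second theorem of \cite{G} concerns the decomposition numbers $d_{\mu\nu}=[S^\mu:D^\nu]$. Let $\phi^{(a^n)}$ be the ordinary permutation character of $S_{an}$ on the cosets of $S_a\wr S_n$. For a $p$-core $\gamma$, let $\mathcal{F}(\gamma)$ be the set of partitions $\mu$ of $an$ that have $p$-core $\gamma$ and satisfy $\langle\phi^{(a^n)},\chi^\mu\rangle\neq0$.

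\begin{teo}[Giannelli]\label{T:decomposition}
Suppose that $1\leq a<p\leq n$. Let $\lambda$ be a $p$-regular partition of $an$, with $p$-core $\gamma$ and weight $w<a$, that is a maximal element of $\mathcal{F}(\gamma)$ in the dominance order. Then $d_{\mu\lambda}\leq\langle\phi^{(a^n)},\chi^\mu\rangle$ for every partition $\mu$ of $an$, and $d_{\mu\lambda}=0$ unless $\mu\in\mathcal{F}(\gamma)$.
\end{teo}

Section 2 collects notation and textbook facts. Theorem~\ref{T:vertices} is proved in Section~3. In Section 4 we obtain Theorem~\ref{T:decomposition} independently of it.

\section{Preliminaries}

Groups and sets are finite, modules are finite-dimensional, and actions are on the right. If $G$ acts on $\Omega$, then $G_\omega$ is the stabilizer of $\omega\in\Omega$, the set of fixed points is $\Omega^G$, and $\F\Omega$ is the permutation module. We write $M\mid M'$ if $M$ is isomorphic to a direct summand of $M'$. The symmetric group on $X$ is $S_X$, and $\supp(Q)$ is the set of points moved by a subgroup $Q\leq S_X$.

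\subsection{Vertices and Green correspondents}

We use the Krull--Schmidt theorem and the following standard facts; see \cite[Chapter~3]{Benson}.

An $\F G$-module $M$ is \emph{relatively $L$-projective}, for $L\leq G$, if it is a summand of a module induced from $L$. This is equivalent to $M\mid M{\downarrow_L}{\uparrow^G}$. If $M$ is indecomposable, the minimal such subgroups are its \emph{vertices}. They form a conjugacy class of $p$-subgroups, and are trivial exactly when $M$ is projective. If $Q$ is a vertex of $M$, then $M{\downarrow_{N_G(Q)}}$ has, up to isomorphism, a unique indecomposable summand with vertex $Q$. This is the \emph{Green correspondent} of $M$.

Restrictions of projective modules are projective, and a module is projective if its restriction to a Sylow $p$-subgroup is. A $p$-group fixes a non-zero vector in every non-zero module. Hence its transitive permutation modules, whose fixed spaces have dimension one, are indecomposable. In particular its projective modules are free.

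\begin{lemma}\label{L:green}
Let $G$ act on $\Omega$, and let $U$ be an indecomposable summand of $\F\Omega$ with vertex $Q$ and Green correspondent $W$. Then $W\mid\F[\Omega^Q]$, and $W$ is projective as a module for $N_G(Q)/Q$. In particular $\Omega^Q\neq\varnothing$.
\end{lemma}

\begin{proof}
Put $K=N_G(Q)$. By the Krull--Schmidt theorem, $W$ is a summand of $\F[\omega K]\cong\F{\uparrow_{K_\omega}^K}$ for some $\omega\in\Omega$. So $K_\omega$ contains a vertex of $W$. As $Q$ is normal in $K$, this vertex is $Q$, and $\omega K\subseteq\Omega^Q$. This proves the first claim, and shows that $Q$ acts trivially on $W$. Therefore $W{\downarrow_Q}{\uparrow^K}$, of which $W$ is a summand, is a free $\F[K/Q]$-module.
\end{proof}

\subsection{Blocks and decomposition numbers}\label{S:blocks}

This subsection is needed only in Section 4. Our notation for Specht modules $S^\mu$, their characters $\chi^\mu$ and the simple modules $D^\nu$ is that of \cite{James}. We have $d_{\nu\nu}=1$, and $d_{\mu\nu}=0$ unless $\nu$ dominates $\mu$ \cite[Section 12]{James}.

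The characters $\chi^\mu$ and $\chi^\nu$ of $S_m$ lie in the same $p$-block if and only if $\mu$ and $\nu$ have the same $p$-core. A block of weight $w$ has a Sylow $p$-subgroup of $S_{wp}$ as a defect group \cite[6.1.21 and 6.2.45]{JK}. Every vertex of an indecomposable module in this block lies in a defect group \cite[Section 6.1]{Benson}, and so moves at most $wp$ points.

Let $P^\nu$ be the projective cover of $D^\nu$ over $\F_p$, and let $\mathbb{Z}_p$ be the ring of $p$-adic integers. A $\mathbb{Z}_pS_m$-lattice whose reduction modulo $p$ is $\bigoplus_\nu(P^\nu)^{\oplus c_\nu}$ is projective. By Brauer reciprocity, $\chi^\mu$ occurs in its character with multiplicity $\sum_\nu c_\nu d_{\mu\nu}$ \cite[Sections 14.4 and 15.4]{Serre}.

\subsection{Foulkes modules}

Fix $a$ with $1\leq a<p$. Let $\Omega(X)$ be the set of partitions of $X$ into sets of size $a$. If $|X|=am$, then $S_X$ is transitive on $\Omega(X)$ with point stabilizer $S_a\wr S_m$, and $\F\Omega(X)$ is the Foulkes module $H^{(a^m)}$. The empty set has one partition, so $H^{(a^0)}=\F$.

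\section{On the vertices of the summands of $H^{(a^n)}$}

The hypothesis $a<p$ is used only through the following lemma.

\begin{lemma}\label{L:sets}
Let $Q$ be a $p$-subgroup of $S_X$ that fixes $\omega\in\Omega(X)$, and let $A\in\omega$. Then the points of $A$ lie in distinct $Q$-orbits and all have the same stabilizer in $Q$. Consequently $\supp(Q)$ is a union of sets of $\omega$, and its size is divisible by $ap$.
\end{lemma}

\begin{proof}
If $g\in Q$ sends some point of $A$ into $A$, then $Ag=A$. As $g$ is a $p$-element and $|A|<p$, it then fixes $A$ pointwise. This gives both assertions about $A$. Hence $\supp(Q)$ is a union of sets of $\omega$, and its size is divisible by $a$. It is also a union of orbits of length divisible by $p$, and $a$ is prime to $p$.
\end{proof}

The next result is the main step. It is purely a statement about permutation groups.

\begin{prop}\label{P:transitive}
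Let $Q$ be a $p$-subgroup of $S_Y$ with $\supp(Q)=Y$, and let $P$ be a Sylow $p$-subgroup of $N_{S_Y}(Q)$. If $P_\omega=Q$ for some $\omega\in\Omega(Y)^Q$, then $P$ is transitive on $\Omega(Y)^Q$.
\end{prop}

\begin{proof}
Let $B$ be the group of all permutations of $Y$ that centralize $Q$ and map each $Q$-orbit to itself. If an element of $B$ fixes a point of a $Q$-orbit $O$, then it fixes all of $O$. So the group induced by $B$ on $O$ has order dividing $|O|$, which is a power of $p$. Thus $B$ is a $p$-group. It is normal in $N_{S_Y}(Q)$, and therefore $B\leq P$.

Given $\omega'\in\Omega(Y)^Q$, we construct an element of $B$ that sends $\omega$ to $\omega'$. The distinct sets $\bigcup_{g\in Q}Ag$, for $A\in\omega$, form a partition of $Y$. Let $D$ be one of them. By Lemma~\ref{L:sets} it consists of exactly $a$ orbits of $Q$.

The $p$-group induced by $Q$ on $D$ is non-trivial, so it has a central element $z\neq1$. Extend $z$ to $Y$ by the identity outside $D$. Then $z\in B$. Moreover $z$ fixes $\omega$, because $D$ is a union of sets of $\omega$ and $z$ agrees on $D$ with an element of $Q$. Hence
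\[
z\in P_\omega=Q.
\]
Choose a point $x$ moved by $z$, and let $A\in\omega$ and $A'\in\omega'$ be the sets containing $x$. By Lemma~\ref{L:sets}, every point of $A\cup A'$ has stabilizer $Q_x$ in $Q$. So all these points are moved by $z$, and hence lie in $D$. By the same lemma, each of $A$ and $A'$ now contains exactly one point from each of the $a$ orbits in $D$.

Write $A=\{x_1,\ldots,x_a\}$ and $A'=\{x'_1,\ldots,x'_a\}$, with $x'_i\in x_iQ$. Since $x_i$ and $x'_i$ have the same stabilizer, the rule
\[
x_ig\longmapsto x'_ig\qquad(1\leq i\leq a,\ g\in Q)
\]
defines a permutation of $D$. Extended by the identity, it is an element $b_D$ of $B$. The sets of $\omega$ inside $D$ are the sets $Ag$ for $g\in Q$, and $b_D$ sends $Ag$ to $A'g\in\omega'$. The product of the $b_D$ over all $D$ therefore sends $\omega$ to $\omega'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:vertices}]
Let $Q\neq1$ be a vertex of $U$ and let $W$ be the Green correspondent. Put $X=\{1,\ldots,an\}$ and
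\[
Y=\supp(Q),\qquad N=N_{S_Y}(Q),\qquad \Delta=\Omega(Y)^Q,\qquad V=\F\Delta.
\]
Then $N_{S_X}(Q)=N\times S_{X\setminus Y}$. By Lemma~\ref{L:green} the set $\Omega(X)^Q$ is non-empty. So Lemma~\ref{L:sets} gives $|Y|=asp$ with $1\leq s\leq\lfloor n/p\rfloor$, and identifies $\Omega(X)^Q$ with $\Delta\times\Omega(X\setminus Y)$. Lemma~\ref{L:green} now says that $W$ is a projective module for $(N/Q)\times S_{X\setminus Y}$ and that
\begin{equation}\label{E:factor}
W\mid V\boxtimes H^{(a^{n-sp})}.
\end{equation}

Let $P$ be a Sylow $p$-subgroup of $N$, and restrict \eqref{E:factor} to $P/Q$. The left-hand side is non-zero and free. The right-hand side is a direct sum of copies of the permutation modules on the $P$-orbits in $\Delta$, and these modules are indecomposable. By the Krull--Schmidt theorem one of the orbits has length $|P:Q|$. In other words $P_\omega=Q$ for some $\omega\in\Delta$. By Proposition~\ref{P:transitive},
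\begin{equation}\label{E:regular}
P/Q\ \text{acts regularly on}\ \Delta.
\end{equation}
We read off the three assertions of the theorem from \eqref{E:regular}.

\smallskip
\emph{The vertex.} We have $|N:N_\omega|=|\Delta|=|P:Q|$, so $|N_\omega:Q|=|N:P|$ is prime to $p$. But $N_\omega=N_L(Q)$, where $L$ is the stabilizer of $\omega$ in $S_Y$. A proper subgroup of a $p$-group is properly contained in its normalizer, so $Q$ is a Sylow $p$-subgroup of $L$. After conjugating in $S_{an}$ we may take $S_Y=S_{asp}$ and $L=S_a\wr S_{sp}$.

\smallskip
\emph{The factor $V$.} The restriction of $V$ to the Sylow $p$-subgroup $P/Q$ of $N/Q$ is the regular module. Hence $V$ is a projective indecomposable $\F[N/Q]$-module. Being a permutation module, it maps onto the trivial module, and so is its projective cover.

\smallskip
\emph{The factor $Z$.} By \eqref{E:factor} we have $W\mid V\boxtimes Z$ for some indecomposable summand $Z$ of $H^{(a^{n-sp})}$, say $V\boxtimes Z\cong W\oplus W'$. Since $\dim V^P=1$, taking $P$-fixed vectors gives an isomorphism of $\F S_{X\setminus Y}$-modules
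\[
Z\cong W^P\oplus(W')^P.
\]
As $P$ is a $p$-group, $W^P\neq0$. Thus $(W')^P=0$, and so $W'=0$ and $W\cong V\boxtimes Z$. Finally, the restriction of $W$ to $S_{X\setminus Y}$ is projective and is a sum of copies of $Z$. Therefore $Z$ is projective.
\end{proof}

\section{Consequences for the decomposition matrix}

The following argument is that of \cite[Section 4]{G}, with one change: Lemmas~\ref{L:green} and~\ref{L:sets} take the place of Theorem~\ref{T:vertices}.

\begin{proof}[Proof of Theorem~\ref{T:decomposition}]
Take $\F=\F_p$ and $X=\{1,\ldots,an\}$. Let $M$ be the component of $H^{(a^n)}$ in the block with $p$-core $\gamma$, and let $Q$ be a vertex of an indecomposable summand of $M$. By Section~\ref{S:blocks} we have $|\supp(Q)|\leq wp<ap$. By Lemmas~\ref{L:green} and~\ref{L:sets}, this number is divisible by $ap$. So $Q=1$. Hence $M$ is projective, say $M\cong\bigoplus_\nu(P^\nu)^{\oplus c_\nu}$, where $\nu$ runs over the $p$-regular partitions of $an$ with $p$-core $\gamma$.

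Since $M$ is the reduction modulo $p$ of the corresponding block component of $\mathbb{Z}_p\Omega(X)$, every partition $\mu$ of $an$ with $p$-core $\gamma$ satisfies
\begin{equation}\label{E:multiplicity}
\langle\phi^{(a^n)},\chi^\mu\rangle=\sum_\nu c_\nu d_{\mu\nu}.
\end{equation}
Taking $\mu=\lambda$, we find $\nu$ with $c_\nu d_{\lambda\nu}>0$. In particular $\nu$ dominates $\lambda$. Taking $\mu=\nu$ shows that $\nu\in\mathcal{F}(\gamma)$, so $\nu=\lambda$ by maximality. Thus $c_\lambda\geq1$, and \eqref{E:multiplicity} gives $d_{\mu\lambda}\leq\langle\phi^{(a^n)},\chi^\mu\rangle$ whenever $\mu$ has $p$-core $\gamma$. For all other $\mu$ we have $d_{\mu\lambda}=0$. Both assertions follow.
\end{proof}

\end{document}
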